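\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\HSC}{\mathrm{HSC}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}

\title[Semi-positivity, Schwarz's lemma and rigidity]{Semi-positivity, Schwarz's lemma and rigidity of comparison theorems}
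\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xiong, Yang and Yau proved that an inequality between the curvature tensors of two Hermitian metrics on a compact manifold implies an inequality between the metrics, provided that the curvature is strictly positive in the directions compared. We extend their theorem to semi-positive curvature and determine the case of equality for K\"ahler metrics. A K\"ahler metric with non-negative holomorphic sectional curvature satisfies the comparison theorem against all K\"ahler metrics if and only if it has no flat factor. Equality at a single tangent vector then forces the two metrics to agree on a de Rham factor, and equality of the diameters forces them to coincide. Examples show that both results fail for general Hermitian metrics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the form given to it by Ahlfors \cite{Ahl38}, Schwarz's lemma turns an inequality between curvatures into an inequality between metrics. Its higher dimensional versions, due to Yau \cite{Yau78a}, Chen--Cheng--Lu \cite{CCL79}, Royden \cite{Roy80}, Ni \cite{Ni21} and many others, concern negatively curved targets. Xiong, Yang and Yau found a counterpart for positive curvature, formulated by means of Yang's notion of RC-positivity \cite{Yan18}.

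Throughout the paper manifolds are connected, $\dim_\C M=n$, and $R^g$ is the Chern curvature tensor of $g$ with all indices lowered. We abbreviate
\[
R^g(v)=R^g(v,\bar v,v,\bar v),
\]
so that the holomorphic sectional curvature (HSC) is $R^g(v)/|v|_g^4$.

\begin{thm}[{Xiong--Yang--Yau \cite[Theorem 1.3]{XYY24}}]\label{XYY}
Let $g,h$ be Hermitian metrics on a compact complex manifold $M$. Assume that each nonzero $v\in T_x^{1,0}M$, $x\in M$, has the following property.
\begin{itemize}
\item[(P)] For some $w\in T^{1,0}_xM$,
\[
R^g(w,\bar w,v,\bar v)>0\quad\text{and}\quad R^h(w,\bar w,v,\bar v)\le R^g(w,\bar w,v,\bar v).
\]
\end{itemize}
Then $\om_h\le\om_g$.
\end{thm}

The principal special case is $w=v$: if $\HSC(g)>0$ and $R^h(v)\le R^g(v)$ for all $v$, then $\om_h\le \om_g$, and so $\diam(M,h)\le\diam(M,g)$ (\cite[Corollary 1.6]{XYY24}). The proof evaluates the curvature at one extremal vector. It gives no information when the curvature vanishes there, and none about the case of equality.

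Several related results have appeared since. Wang--Yang--Yau \cite{WYY26} used a comparison theorem for the traces $\tr_{\om}R$ to prescribe Hermitian--Yang--Mills tensors. Pang--Sha--Ren \cite{PSR26a} proved that if such a trace is only semi-positive, then the sole obstruction to comparison is a parallel subbundle in its kernel. In \cite{PSR26b} they treated complete non-compact manifolds with strictly positive, decaying curvature. The argument of \cite{PSR26a} rests on the ellipticity of the Laplacian of $\om$. An inequality between holomorphic sectional curvatures controls the largest eigenvalue of $h$ in only one complex direction, and the usual strong maximum principle does not apply. The same difficulty is visible in negative curvature. Chen--Liu--Nie \cite{CLN26} showed that equality of the \emph{whole} metrics at a point propagates in Ni's Schwarz lemma, while equality in one direction need not.

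Our first main result allows (P) to fail, on any set of vectors.

\begin{thm}\label{main}
Let $g,h$ be Hermitian metrics on a compact complex manifold $M$. Assume that each nonzero $v\in T_x^{1,0}M$, $x\in M$, satisfies either {\rm (P)} or
\begin{itemize}
\item[(S)] $g$ and $h$ are K\"ahler near $x$, and for all $u\in T^{1,0}M$ near $v$,
\[
R^g(u)\ge 0\quad\text{and}\quad R^h(u)\le R^g(u).
\]
\end{itemize}
Then $\om_h\le\om_g$, unless $g$ is a K\"ahler metric with a flat factor.
\end{thm}

Here a \emph{flat factor} is a nonzero parallel subbundle of $T^{1,0}M$ on which the curvature vanishes. There is none if, for instance, $\HSC(g)>0$ at one point. A vector in a flat factor cannot satisfy (P), so Theorem \ref{main} contains Theorem \ref{XYY}. When (S) holds everywhere we obtain a complete answer.

\begin{cor}\label{iff}
Let $(M,g)$ be a compact K\"ahler manifold with $\HSC(g)\ge0$. The following are equivalent.
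\begin{enumerate}
\item Every K\"ahler metric $h$ with $R^h(v)\le R^g(v)$ for all $v$ satisfies $\om_h\le\om_g$.
\item The metric $g$ has no flat factor.
\item $M$ is projective and rationally connected.
\item $M$ is simply connected.
\end{enumerate}
If they hold, $g$ is the only K\"ahler metric on $M$ with curvature tensor $R^g$.
\end{cor}

The new implication is (2)$\Rightarrow$(1). The equivalence of (2), (3) and (4) comes from the structure theorem of Matsumura and Zhang--Zhang (\cite{Mat25}, \cite{ZZ23}).

The second main result describes equality. It is new also for $\HSC(g)>0$, and it is to the diameter comparison of \cite{XYY24} what Cheng's theorem \cite{Che75} is to that of Myers.

\begin{thm}\label{rigid}
Let $(M,g)$ be a compact K\"ahler manifold with $\HSC(g)\ge 0$ and no flat factor. Let $h$ be a K\"ahler metric with $R^h(v)\le R^g(v)$ for all $v$. Then there is a holomorphic splitting $M=M_1\times M_2$, where either factor may be a point, such that
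\[
g=g_1\oplus g_2,\qquad h=g_1\oplus h_2,\qquad \om_{h_2}<\om_{g_2}\ \text{ everywhere on } M_2.
\]
In particular, $\diam(M,h)\le\diam(M,g)$, with equality if and only if $h=g$.
\end{thm}

Thus if $g$ is irreducible and $|v|_h=|v|_g$ for one nonzero vector $v$, then $h=g$. Both main results follow from statements about holomorphic maps, to which we now turn.

\subsection{Schwarz lemmas for semi-positive curvature}
Let $f:(M,g)\to (N,h)$ be a holomorphic map of Hermitian manifolds, let $f^*R^h$ be the pullback of $R^h$ in all four arguments, and let $\kappa\ge0$. For a nonzero $v\in T_x^{1,0}M$ consider the conditions
\begin{itemize}
\item[(P$_\kappa$)] for some $w\in T_x^{1,0}M$,
\[
R^g(w,\bar w,v,\bar v)>0\quad\text{and}\quad f^*R^h(w,\bar w,v,\bar v)\le \kappa R^g(w,\bar w,v,\bar v);
\]
\item[(S$_\kappa$)] $\om_g$ and $f^*\om_h$ are closed near $x$, and for all $u\in T^{1,0}M$ near $v$,
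\[
R^g(u)\ge0\quad\text{and}\quad f^*R^h(u)\le\kappa R^g(u).
\]
\end{itemize}
The next theorem extends \cite[Corollary 1.9]{XYY24}. The form of its conclusion is the same as in \cite[Theorem 1.1]{PSR26a}.

\begin{thm}\label{maps}
Suppose that $M$ is compact and that every nonzero $v$ satisfies {\rm (P$_\kappa$)} or {\rm (S$_\kappa$)}. Then either
\[
f^*\om_h\le\kappa\,\om_g,
\]
or $g$ is K\"ahler, every eigenvalue of $f^*h$ with respect to $g$ which somewhere exceeds $\kappa$ is constant and of constant multiplicity, and its eigenbundle is a flat factor.
\end{thm}

The proof does not differentiate the largest eigenvalue. If $\lambda$ is its maximum, we prove instead a minimum principle for the volume form of $(\lambda+\eps)\om_g-f^*\om_h$ which is uniform as $\eps\to0$.

\subsection{Rigidity in Schwarz's lemma}
The case of equality needs no assumption on the sign of the curvature.

\begin{thm}\label{strong}
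Let $f:(M,g)\to(N,h)$ be a holomorphic map of K\"ahler manifolds, with $M$ compact. Suppose that
\[
f^*\om_h\le\kappa\,\om_g\quad\text{and}\quad f^*R^h(v)\le\kappa R^g(v)\ \text{ for all } v\in T^{1,0}M .
\]
Then the vectors $v$ with $|f_*v|_h^2=\kappa|v|_g^2$ form a parallel subbundle of $T^{1,0}M$.
\end{thm}

Bony's maximum principle propagates equality along the geodesics tangent to such vectors. To propagate it in the transverse directions we use a global argument, which bounds the numerical dimension of the class $[\kappa\om_g-f^*\om_h]$.

\subsection{Sharpness of the hypotheses}
One might hope to drop the K\"ahler conditions, or simply to replace $>$ by $\ge$ in (P). Neither is possible.

\begin{thm}\label{sharp}\leavevmode
\begin{enumerate}
\item On a ruled surface there are a Hermitian metric $g$, with $\HSC(g)\ge0$ everywhere and $\HSC(g)>0$ outside two curves, and K\"ahler metrics $h_\Lambda$, $\Lambda\ge1$, such that $R^{h_\Lambda}(v)\le R^g(v)$ for all $v$ and $\tr_gh_\Lambda\to\infty$ as $\Lambda\to\infty$.
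\item Let $g$ be the Fubini--Study metric of $\C\PP^n$, $n\ge2$. There is a Hermitian metric $h\ne g$ with $0<R^h(v)\le R^g(v)$ for all $v\ne0$ and $\diam(\C\PP^n,h)=\diam(\C\PP^n,g)$.
\item On $\C\PP^1\times\C\PP^1$ there are K\"ahler metrics $g,h$ with $\om_h\not\le\om_g$ such that each $v$ admits a $w\ne0$ with $0\le R^h(w,\bar w,v,\bar v)\le R^g(w,\bar w,v,\bar v)$.
\end{enumerate}
\end{thm}

One case is left undecided. We do not know whether the inequality in Corollary \ref{iff}(1) persists for non-K\"ahler $h$ when $g$ is K\"ahler without flat factor and its holomorphic sectional curvature has zeros.

\section{Schwarz's lemma and semi-positive forms}

This section rewrites the curvature hypotheses as linear differential inequalities and records their pointwise consequences. We fix a Hermitian metric $g$ with Chern connection $\nabla$, and write $R=R^g$ and $\om=\om_g$. A smooth Hermitian form $q$ on $T^{1,0}M$ is identified with the real form $\sq\, q_{k\bar\ell}\,dz^k\wedge d\bar z^\ell$. If $q\ge0$, the elements of $\ker q$ are called \emph{null vectors}. For a positive form $\theta$ we set $\Box_\theta u=\tr_\theta(\sq\,\p\bp u)$.

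We associate with $q$ the tensor
\begin{equation}\label{defT}
T^q_{i\bar jk\bar\ell}=\nabla_{\bar j}\nabla_iq_{k\bar\ell}-R_{i\bar jk}{}^{p}\,q_{p\bar\ell},
\end{equation}
which is linear in $q$. If $V$ is a local holomorphic vector field with $V(x)=v$ and $\nabla V(x)=0$, then $\nabla_{\bar w}\nabla_wV=-R(w,\bar w)v$ at $x$, and therefore
\begin{equation}\label{levi}
T^q(w,\bar w,v,\bar v)=\p\bp\big(q(V,\bar V)\big)(w,\bar w).
\end{equation}
The Bochner formula for the holomorphic section $f_*V$ of $f^*T^{1,0}N$ gives the second of the relations
\begin{equation}\label{bochner}
T^g=-R,\qquad -T^{f^*h}(w,\bar w,v,\bar v)\le f^*R^h(w,\bar w,v,\bar v).
\end{equation}
If $q\ge0$ and $v$ is null, then $q(V,\bar V)$ has a minimum at $x$, so
\begin{equation}\label{min}
T^q(w,\bar w,v,\bar v)\ge0\quad\text{for all } w.
\end{equation}
These two observations amount to the proof of Theorem \ref{XYY} in \cite{XYY24}.

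Suppose now that $\om$ and $q$ are closed near $x$. In normal coordinates for $g$ centered at $x$ we have $T^q_{i\bar jk\bar\ell}(x)=\p_i\p_{\bar j}q_{k\bar\ell}(x)$. Since $q$ has a local potential, $T^q$ has all the symmetries of a K\"ahler curvature tensor.

\begin{lemma}\label{null}
Let $\om$ and $q\ge0$ be closed near $x$, and let $v\in\ker q_x$. If $T^q(u)\le0$ for all $u\in T^{1,0}_xM$ near $v$, then at $x$
\[
T^q(w,\bar w,v,\bar v)=0\ \text{ for all } w,\qquad (\nabla q)(v,\cdot)=0,\qquad \nabla_vq=\nabla_{\bar v}q=0 .
\]
Consequently, if these hypotheses hold for every null vector and $q$ has constant rank, then $\ker q$ is parallel.
\end{lemma}

\begin{proof}
By \eqref{min} and the hypothesis, $T^q(v)=0$. By the K\"ahler symmetries, the average of $T^q(v+se^{\sq\vartheta}w)$ over $\vartheta$ is
\[
4s^2\,T^q(w,\bar w,v,\bar v)+s^4\,T^q(w).
\]
It is non-positive for small $s$. Together with \eqref{min} this proves the first identity.

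Extend vectors at $x$ with constant coefficients in normal coordinates $z$. The non-negative function $q(v,\bar v)$ vanishes at $x$, and so does its complex Hessian. Its real Hessian is semi-positive and trace-free, hence zero. Thus $q(v,\bar v)=O(|z|^3)$, and the Cauchy--Schwarz inequality gives $q(v,\bar w)=O(|z|^{3/2})$ for every $w$. This is the second identity. As $q$ is closed, $(\nabla_vq)(u,\bar w)=(\nabla_uq)(v,\bar w)=0$, and $\nabla_{\bar v}q=0$ follows by conjugation.

Finally, if $V$ is a smooth local section of $\ker q$, differentiating $q(V,\cdot)=0$ gives $q(\nabla V,\cdot)=0$.
\end{proof}

We shall also use a Gaussian form of Royden's averaging argument \cite{Roy80}. Let $B$ be a tensor with the K\"ahler symmetries and $\{e_i\}$ a basis. Then
\[
B[a,a']=\sum_{i,j}a_ia'_jB_{i\bar ij\bar j},\qquad a,a'\in\R^n,
\]
is a symmetric bilinear form.

\begin{lemma}\label{average}
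Let $q_{i\bar j}=\lambda_i\delta_{ij}$ with $\lambda_i\ge0$. Suppose that $B(v)\le A\,q(v,\bar v)^2$ for all $v$, where $A\ge0$. If all $a_i\ge0$, then $B[a,a]\le A\left(\sum a_i\lambda_i\right)^2$.
\end{lemma}

\begin{proof}
Put $v=\sum\sqrt{a_i}\,\zeta_ie_i$, where the $\zeta_i$ are independent standard complex Gaussian variables. The expectation of $\zeta_i\bar\zeta_j\zeta_k\bar\zeta_\ell$ is $\delta_{ij}\delta_{k\ell}+\delta_{i\ell}\delta_{kj}$. Hence $B(v)$ has expectation $2B[a,a]$, and $q(v,\bar v)^2$ has expectation $(\sum a_i\lambda_i)^2+\sum a_i^2\lambda_i^2\le2(\sum a_i\lambda_i)^2$.
\end{proof}

\section{Schwarz's lemma and non-negative holomorphic sectional curvature}

The goal of this section is to prove Theorem \ref{maps}, Theorem \ref{main} and Corollary \ref{iff}. The main step is a constant rank theorem. For a semi-positive form $q$ we use the notation
\begin{equation}\label{K}
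m=\max_{x\in M}\dim\ker q_x,\qquad K=\{x\in M:\dim\ker q_x=m\}.
\end{equation}
The set $K$ is closed and non-empty.

\begin{prop}\label{rank}
Let $q\ge0$ be a Hermitian form on a Hermitian manifold $(M,g)$, with $m\ge1$ and $K$ compact. Suppose that on a neighborhood of $K$ the forms $\om$ and $q$ are closed and
\begin{equation}\label{hyp}
T^q(v)+cR(v)\le A\,q(v,\bar v)^2,\qquad R(v)\ge-A\,q(v,\bar v)^2
\end{equation}
for all $v$, where $c>0$ and $A\ge0$ are constants. Then $K=M$.
\end{prop}

\begin{proof}
Suppose that $K\ne M$. Choose an open set $U\supset K$ whose closure is compact, lies in the given neighborhood, and is not all of $M$. Then $\p U\ne\emptyset$. For $0<\eps\le1$, the form $q_\eps=q+\eps\om$ is K\"ahler near $\bar U$. Define
\[
D=\log\frac{q_\eps^n}{\om^n},\qquad S=\tr_\om q_\eps,\qquad b=\frac1{8c},\qquad W=D-bS .
\]
Below, $C$ denotes positive constants independent of $\eps$. Note that $S=\tr_\om q+n\eps$ is bounded in $C^2(\bar U)$.

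\smallskip
\emph{Step 1: a differential inequality.} Put $T=T^{q_\eps}=T^q-\eps R$. By \eqref{hyp},
\begin{equation}\label{hyp2}
T(v)+cR(v)\le2A\,q_\eps(v,\bar v)^2,\qquad -R(v)\le A\,q_\eps(v,\bar v)^2 .
\end{equation}
At a point of $\bar U$ take normal coordinates for $g$ in which $q_\eps$ is diagonal, with eigenvalues $\lambda=(\lambda_1,\dots,\lambda_n)$. Write $p_i=1/\lambda_i$ and $\one=(1,\dots,1)$. At this point $\p_i\p_{\bar i}(q_\eps)_{j\bar j}=T_{i\bar ij\bar j}$ and $\p_i\p_{\bar i}g_{j\bar j}=-R_{i\bar ij\bar j}$. As in the second order estimate of Aubin and Yau (\cite{Aub78}, \cite{Yau78b}), we get
\begin{align*}
D_{i\bar i}&=\sum_jp_jT_{i\bar ij\bar j}+\sum_jR_{i\bar ij\bar j}-G_i,\qquad
G_i=\sum_{j,k}p_jp_k\,|\p_iq_{j\bar k}|^2,\\
S_{i\bar i}&=\sum_jT_{i\bar ij\bar j}+\sum_j\lambda_jR_{i\bar ij\bar j}.
\end{align*}
Since $D_i=\sum_jp_j\p_iq_{j\bar j}$, we have $G_i\ge|D_i|^2/n$. Therefore
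\begin{align*}
\Box_{q_\eps}D&\le T[p,p]+R[p,\one],\\
\Box_{q_\eps}S&=T[p,\one]+R[p,\lambda],\\
\Box_\om D&\le T[\one,p]+R[\one,\one]-\tfrac1n|\p D|_g^2 .
\end{align*}
We have no control of $T[p,\one]$, but it equals $T[\one,p]$ and cancels in the combination
\begin{equation}\label{comb}
\Box_{q_\eps}W+b\,\Box_\om D\le T[p,p]+R[p,\one-b\lambda]+C-\tfrac bn|\p D|_g^2 .
\end{equation}

Next we complete a square in the curvature. Set $s=(b\lambda-\one)/(2c)$, a bounded vector. Then
\begin{equation}\label{square}
T[p,p]+R[p,\one-b\lambda]=(T+cR)[p,p]-cR[p+s,p+s]+cR[s,s].
\end{equation}
By the choice of $b$,
\[
p_i+s_i=\frac1{\lambda_i}\Big(1-\frac{\lambda_i}{4c}\Big)^2\ge0 .
\]
Both $\sum p_i\lambda_i$ and $\sum(p_i+s_i)\lambda_i$ are bounded. So \eqref{hyp2} and Lemma \ref{average} show that \eqref{square} is at most $C$.

Let $Lu=\Box_\om u+b\Re\langle\p S,\p u\rangle_g$. Then $LW\le\Box_\om D+C|\p D|_g+C$, and the last term of \eqref{comb} absorbs $C|\p D|_g$. We conclude that
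\begin{equation}\label{key}
\Box_{q_\eps}W+b\,LW\le C\quad\text{on } U.
\end{equation}

\smallskip
\emph{Step 2: a uniform minimum principle.} We claim that
\begin{equation}\label{minp}
\inf_UW\ge\min_{\p U}W-C .
\end{equation}
We use Stampacchia's truncation method \cite{Sta65} with the measure
\[
d\nu=e^{bS}\om^n=e^{-W}q_\eps^n,
\]
which is uniformly equivalent to $\om^n$. For $t<\min_{\p U}W$, the function $\chi=\max\{t-W,0\}$ on $U$ is Lipschitz and compactly supported. Both $q_\eps$ and $\om$ are K\"ahler, so the two expressions for $d\nu$ give
\begin{align*}
\int_U\chi\,\Box_{q_\eps}W\,d\nu&=\int_{U\cap\{W<t\}}(1+\chi)\,|\p W|^2_{q_\eps}\,d\nu\ge0,\\
\int_U\chi\,LW\,d\nu&=\int_U|\p\chi|_g^2\,d\nu .
\end{align*}
Hence \eqref{key} implies $\int_U|\p\chi|_g^2\,d\nu\le C\int_U\chi\,d\nu$.

Since $M$ is connected and $\bar U\neq M$, a Sobolev inequality $\|\chi\|_{L^\sigma}\le C\|\p\chi\|_{L^2}$, with some $\sigma>2$, holds for functions compactly supported in $U$. Put $I(t)=\int_U\chi\,d\nu$ and $a(t)=\nu(U\cap\{W<t\})$. By H\"older's inequality,
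\[
I(t)^2\le\|\chi\|_{L^\sigma}^2\,a(t)^{\gamma}\le C\,I(t)\,a(t)^\gamma,\qquad\gamma=2-\tfrac2\sigma>1 .
\]
On the interval $\inf_UW<t<\min_{\p U}W$, the Lipschitz function $I$ is positive and $I'=a$ almost everywhere. Thus $I\le C$ and $(I^{1-1/\gamma})'\ge1/C$ there. This bounds the length of the interval and proves \eqref{minp}.

\smallskip
\emph{Step 3.} On $K$ we have $W\le m\log\eps+C$. On the compact set $\p U$ the $m$-th smallest eigenvalue of $q$ has a positive lower bound, so $W\ge(m-1)\log\eps-C$ there. As $\eps\to0$, this contradicts \eqref{minp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maps}]
Put $k=f^*h$. By \eqref{bochner}, conditions (P$_\kappa$) and (S$_\kappa$) remain true when $f^*R^h$ is replaced by $-T^k$. We use them only in this form, in which they make sense for any Hermitian form $k$.

Let $\lambda$ be the maximum over $M$ of the largest eigenvalue of $k$, and suppose that $c=\lambda-\kappa>0$. The form $q=\lambda g-k$ is semi-positive and has a nonzero null vector. Moreover,
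\[
T^q+cR=-T^k-\kappa R .
\]
If a nonzero null vector $v$ satisfied (P$_\kappa$), we would have
\[
T^q(w,\bar w,v,\bar v)\le-cR(w,\bar w,v,\bar v)<0,
\]
contrary to \eqref{min}. So every nonzero null vector satisfies (S$_\kappa$). Hence $\om$ and $q$ are closed near $K$, and
\begin{equation}\label{near}
T^q(u)\le-cR(u)\le0
\end{equation}
on an open set containing all nonzero null vectors. The unit vectors outside this open set form a compact set, on which $q(u,\bar u)$ has a positive lower bound. It follows that \eqref{hyp} holds for large $A$.

By Proposition \ref{rank}, $K=M$. In particular $\om$ and $k$ are closed on all of $M$. By Lemma \ref{null}, the $\lambda$-eigenbundle $E=\ker q$ is parallel, so $g$ is locally a K\"ahler product with one factor tangent to $E$. By \eqref{min} and \eqref{near}, $R(v)=0$ for $v\in E$. That factor has zero holomorphic sectional curvature and is therefore flat.

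Let $g_E$ be the form equal to $g$ on $E$ and with kernel $E^\perp$. It is parallel, hence closed, and $T^{g_E}=0$ by \eqref{defT}. So $k-\lambda g_E$ satisfies the same hypotheses as $k$. It vanishes on $E$ and agrees with $k$ on $E^\perp$. Repeating the argument at most $n$ times exhausts the eigenvalues greater than $\kappa$.
\end{proof}

Theorem \ref{main} is the case $f=\mathrm{id}$, $\kappa=1$.

\begin{remark}
Proposition \ref{rank} requires only $K$ to be compact. Suppose that $M$ is non-compact, not necessarily complete, and that every nonzero $v$ satisfies (P$_\kappa$) or (S$_\kappa$). The same proof shows that the largest eigenvalue $\mu$ of $f^*h$ satisfies $\sup_M\mu\le\max\{\kappa,\limsup_{x\to\infty}\mu(x)\}$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{iff}]
Theorem \ref{main} gives (2)$\Rightarrow$(1). If $E$ is a flat factor, then $h=g+g_E$ is K\"ahler and $R^h=R^g$, so (1) fails.

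By \cite[Theorem 1.1]{Mat25}, which builds on \cite{ZZ23}, $M$ is a holomorphic fiber bundle over a compact flat K\"ahler manifold $Y$ with rationally connected projective fiber $F$, and its universal cover is isometric to a product $\C^{\dim Y}\times F$. The Euclidean de Rham factor of the universal cover, if nontrivial, descends to a flat factor. So (2) forces $Y$ to be a point, which is (3). Rationally connected projective manifolds are simply connected (\cite[Corollary 4.18]{Deb01}), so (3)$\Rightarrow$(4). Finally (4)$\Rightarrow$(2) follows from de Rham's theorem and compactness.

If these conditions hold and $h$ is K\"ahler with $R^h=R^g$, then $\HSC(h)\ge0$. By (4), statement (1) applies to both metrics, and $h=g$.
\end{proof}

\section{Equality in Schwarz's lemma and rigid characterizations}

We now prove Theorem \ref{strong} and Theorem \ref{rigid}. The case of equality corresponds to $c=0$ in \eqref{hyp}, where the square in \eqref{square} cannot be completed. Its replacement is the following global statement.

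\begin{thm}\label{parallel}
Let $q$ be a smooth closed semi-positive $(1,1)$-form on a compact K\"ahler manifold $(M,g)$. If $T^q(v)\le0$ for all $v$, then $q$ has constant rank and $\ker q$ is parallel.
\end{thm}

In the next two lemmas $q$ is as in this theorem, and $m$ and $K$ are given by \eqref{K}. We need Bony's maximum principle \cite[Th\'eor\`eme 3.1]{Bon69}: if $X_1,\dots,X_r,Y$ are smooth real vector fields and $Q\ge0$ is a smooth function with $(\sum X_i^2+Y)Q\le0$, then an integral curve of any $X_i$ which meets $\{Q=0\}$ is contained in $\{Q=0\}$. Applying it on the total space of a bundle is an idea of Brendle--Schoen \cite{BS08}.

\begin{lemma}\label{geodesic}
Let $v\in\ker q_x$. Then $q$ is parallel along the geodesic with initial velocity $v+\bar v$. Moreover, $R(v,\bar v,u,\bar u)=0$ for all $u\in(\ker q_x)^\perp$.
\end{lemma}

\begin{proof}
On the total space of $T^{1,0}M$ let $Q(v)=q(v,\bar v)$. Let $X_1,X_2$ be the horizontal vector fields whose values at $v$ project to $v+\bar v$ and $\sq(v-\bar v)$. Their flows transport $v$ parallelly along geodesics. Let $Y$ be the vertical field with value $R(v,\bar v)v$ at $v$. Then
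\[
(X_1^2+X_2^2)Q=4\Re\,(\nabla_{\bar v}\nabla_vq)(v,\bar v),\qquad YQ=2\Re\,q(R(v,\bar v)v,\bar v).
\]
By \eqref{defT}, $(X_1^2+X_2^2-2Y)Q=4T^q(v)\le0$. Bony's principle shows that a geodesic $\gamma$ with $\dot\gamma(0)^{1,0}$ null has $\dot\gamma^{1,0}$ null at all times. By Lemma \ref{null}, $\nabla_{\dot\gamma}q=0$.

In particular $\nabla^2_{\dot\gamma,\dot\gamma}q=0$. Adding this identity for the null vectors $v$ and $\sq v$ gives $\Re\,(\nabla_{\bar v}\nabla_vq)(u,\bar u)=0$ for all $u$. Also $T^q(v,\bar v,u,\bar u)=T^q(u,\bar u,v,\bar v)=0$ by Lemma \ref{null}. So \eqref{defT} yields $\Re\,q(R(v,\bar v)u,\bar u)=0$ for all $u$. In a unitary basis with $q_{i\bar j}=\lambda_i\delta_{ij}$, this says that
\[
(\lambda_i+\lambda_j)R(v,\bar v,e_i,\bar e_j)=0,
\]
and the last assertion follows.
\end{proof}

\begin{lemma}\label{contact}
Let $\delta=\operatorname{dist}(\cdot,K)$ and $\Psi=A\log(\delta^2+\tau)$, where $A,\tau>0$. Suppose that a function $\phi\le\Psi$ is twice differentiable at $x$ and $\phi(x)=\Psi(x)$. Then
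\[
q+\sq\,\p\bp\phi\le C(1+A)\,\delta(x)\,\om
\]
on some $m$-dimensional subspace of $T_x^{1,0}M$, where $C$ depends only on $g$ and $q$.
\end{lemma}

\begin{proof}
Write $\delta=\delta(x)$. Let $\sigma:[0,1]\to M$ be a geodesic of length $\delta$ from a point $x_0\in K$ to $x$. Let $F$ be the real $J$-invariant subspace corresponding to $\ker q_{x_0}$. By Lemma \ref{geodesic}, $\exp_{x_0}(F)\subset K$. Hence $\dot\sigma(0)\perp F$, by the first variation formula.

For a unit vector $X\in F$, let $X(r)$ be its parallel transport along $\sigma$. Let $e_X(s)$ be the integral of the squared speed of the curve $r\mapsto\exp_{\sigma(r)}(sX(r))$, $0\le r\le1$. This curve starts in $K$, so
\begin{equation}\label{barrier}
\phi\big(\exp_x(sX(1))\big)\le A\log(e_X(s)+\tau),
\end{equation}
with equality at $s=0$. If $\mathrm{Rm}$ denotes the Riemannian curvature tensor, the variation formulas give
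\[
e_X(0)=\delta^2,\qquad e_X'(0)=0,\qquad e_X''(0)=-2\int_0^1\mathrm{Rm}(X,\dot\sigma,\dot\sigma,X)\,dr .
\]
The sum of the integrands for $X$ and $JX$ is the bisectional curvature term $\mathrm{Rm}(X,JX,J\dot\sigma,\dot\sigma)$. It vanishes at $r=0$ by Lemma \ref{geodesic}, and its derivative in $r$ is bounded by $C\delta^3$. Thus $e_X''(0)+e_{JX}''(0)\le C\delta^3$, and \eqref{barrier} gives, at $x$,
\[
\nabla^2\phi(X,X)+\nabla^2\phi(JX,JX)\le\frac{CA\delta^3}{\delta^2+\tau}\le CA\delta .
\]
Since $g$ is K\"ahler, this says that $\sq\,\p\bp\phi\le CA\delta\,\om$ on the parallel transport of $F$. On the same subspace $q\le C\delta\,\om$, because $q$ vanishes on $F$.
\end{proof}

The functions $\phi$ will be supplied by Berman's construction of envelopes \cite{Ber19}. We include the argument, since our obstacle $\Psi$ is not smooth.

\begin{lemma}\label{envelope}
Let $\theta$ be a K\"ahler form on a compact manifold $M$. Let $\Psi$ be a continuous function with $\Box_\theta\Psi\le C_0$ in the sense of distributions. There is a function $\phi\le\Psi$, lying in $W^{2,p}$ for all $p<\infty$, such that $\theta_\phi=\theta+\sq\,\p\bp\phi\ge0$ and $\theta_\phi^n=0$ almost everywhere on $\{\phi<\Psi\}$.
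\end{lemma}

\begin{proof}
The heat flow of $\theta$ gives smooth functions $\Psi_\beta$ with $|\Psi_\beta|\le\sup|\Psi|$ and $\Box_\theta\Psi_\beta\le C_0$, which converge uniformly to $\Psi$ as $\beta\to\infty$. By \cite{Aub78} and \cite{Yau78b}, for each $\beta>0$ there is a smooth $u_\beta$ with
\[
\theta_\beta=\theta+\sq\,\p\bp u_\beta>0,\qquad\theta_\beta^n=e^{\beta(u_\beta-\Psi_\beta)}\theta^n .
\]
The maximum principle gives $|u_\beta|\le\sup|\Psi|$. Put $S=\tr_\theta\theta_\beta=n+\Box_\theta u_\beta$. The Aubin--Yau inequality, with a constant $B>0$ depending only on $\theta$, reads
\[
\Box_{\theta_\beta}\log S\ge\frac{\Box_\theta\log(\theta_\beta^n/\theta^n)}{S}-B\tr_{\theta_\beta}\theta .
\]
Hence
\[
\Box_{\theta_\beta}(\log S-Bu_\beta)\ge\beta\Big(1-\frac{n+C_0}{S}\Big)-Bn .
\]
If $\beta\ge2Bn$, then $S\le2(n+C_0)$ at a maximum point of $\log S-Bu_\beta$. So $S$ is bounded on $M$ independently of $\beta$.

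A subsequence of $u_\beta$ therefore converges, uniformly and weakly in every $W^{2,p}$, to a function $\phi$ with $\theta_\phi\ge0$. Since $\theta_\beta^n/\theta^n$ is bounded, $\phi\le\Psi$. On $\{\phi<\Psi\}$ the forms $\theta_\beta^n$ tend to zero locally uniformly. The Monge--Amp\`ere operator is continuous under uniform convergence and is given by the pointwise determinant for such $\phi$ (\cite{BT76}), so $\theta_\phi^n=0$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{parallel}]
We may assume that $m\ge1$. In the spirit of Demailly--P\u aun \cite{DP04}, we concentrate the Monge--Amp\`ere mass of the class $[q+t\om]$ near $K$. By \cite[Proposition 2.1]{Tia87} there are $\alpha,C>0$ such that
\begin{equation}\label{alpha}
\int_Me^{-\alpha(\phi-\sup\phi)}\,\om^n\le C
\end{equation}
for all $(q+\om)$-plurisubharmonic functions $\phi$. Fix $A=2n/\alpha$, and for $t,\tau\in(0,1)$ put
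\[
\theta=q+t\om,\qquad\Psi=A\log(\delta^2+\tau).
\]
The squared distance to a closed subset of a compact Riemannian manifold is Lipschitz and semi-concave, and hence so is $\Psi$. Thus Lemma \ref{envelope} applies. Let $\phi$ be the resulting function. The constants $C$ below are independent of $t$ and $\tau$.

A ball of radius $\sqrt\tau$ centered in $K$ has volume at least $\tau^n/C$, and $\phi\le A\log(2\tau)$ on it. By \eqref{alpha}, $e^{\alpha\sup\phi}\,\tau^{-2n}\tau^n\le C$, that is,
\[
\sup_M\phi\le\tfrac A2\log\tau+C .
\]
It follows that $\delta\le C\tau^{1/4}$ on the contact set $\{\phi=\Psi\}$.

As $\phi\in W^{2,p}$ with $p>2n$, it is twice differentiable almost everywhere, and its pointwise and weak derivatives agree. By Lemma \ref{contact} and the min-max principle, at almost every contact point the $m$ smallest eigenvalues of $\theta_\phi\ge0$ are at most $t+C\tau^{1/4}$. Therefore
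\[
\theta_\phi^n\le\binom nm\big(t+C\tau^{1/4}\big)^m\,\theta_\phi^{n-m}\wedge\om^m
\]
almost everywhere on the contact set. The same holds off the contact set, where the left side vanishes. Approximating $\phi$ in $W^{2,n}$ by smooth functions, we see that the integrals of the two sides do not change when $\theta_\phi$ is replaced by $\theta$. Letting $\tau\to0$, we obtain
\[
\int_M(q+t\om)^n\le\binom nm t^m\int_M(q+t\om)^{n-m}\wedge\om^m\le Ct^m .
\]
If $K\ne M$, then $(q+t\om)^n\ge C^{-1}t^{m-1}\om^n$ on a fixed ball outside $K$, which is impossible for small $t$. So $q$ has constant rank, and $\ker q$ is parallel by Lemma \ref{null}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
The form $q=\kappa\om_g-f^*\om_h$ is closed and semi-positive. By \eqref{bochner}, $T^q(v)\le f^*R^h(v)-\kappa R^g(v)\le0$. Apply Theorem \ref{parallel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
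By Corollary \ref{iff}, $M$ is simply connected and $q=\om_g-\om_h\ge0$. By Theorem \ref{strong} and de Rham's theorem, $(M,g)$ is a K\"ahler product $(M_1,g_1)\times(M_2,g_2)$ with $\ker q=T^{1,0}M_1$. Being closed, $q$ is the pullback of a form on $M_2$, which is positive definite. This gives $h=g_1\oplus h_2$ with $\om_{h_2}<\om_{g_2}$.

Squared diameters add under Riemannian products, and $\diam(M_2,h_2)<\diam(M_2,g_2)$ unless $M_2$ is a point. Hence the diameters of $g$ and $h$ agree only when $h=g$.
\end{proof}

\section{Counterexamples to comparison and rigidity}

This last section contains the proof of Theorem \ref{sharp}.

\begin{proof}[Proof of {\rm (1)}]
We use a non-K\"ahler version of Calabi's ansatz. Let $\mathcal L$ be a negative line bundle on an elliptic curve. We scale the flat coordinate $z$ and choose the metric of $\mathcal L$ so that its curvature form is $-\sq\,dz\wedge d\bar z$. Let $M=\PP(\mathcal L\oplus\mathcal O)$, and let $M^\circ$ be the complement of the zero and infinity sections. On $M^\circ$ let $t$ be the logarithm of the squared norm. Around each point of $M^\circ$ there are holomorphic coordinates $(z,\zeta)$, with $z=0$ at that point, in which
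\[
t=\zeta+\bar\zeta+|z|^2,\qquad\p t=d\zeta+\bar z\,dz .
\]
Put $y=e^t/(1+e^t)$ and $b=y(1-y)$. With primes denoting derivatives in $t$,
\[
y'=b,\qquad b'=b(1-2y),\qquad b''=b(1-6b),\qquad |b'|\le b\le\tfrac14 .
\]
The function $y$ and the form $b\,|\p t|^2$ extend smoothly to $M$, and the latter restricts to the Fubini--Study metric on the fibers. So for every positive smooth function $a$ of $y\in[0,1]$,
\[
g_a=a\,|dz|^2+b\,|\p t|^2
\]
is a Hermitian metric on $M$.

Let $v=v_1\p_z+v_2\p_\zeta$ have constant coefficients, and put $\alpha=|v_1|^2$, $\beta=|v_2|^2$. We have $g_a(v,\bar v)=a\alpha+b\,|v_2+\bar zv_1|^2$. At $z=0$,
\begin{gather*}
\p_v\p_{\bar v}\,g_a(v,\bar v)=(a'+b)\alpha^2+(a''+3b')\alpha\beta+b''\beta^2,\\
\p_v\,g_a(v,\p_{\bar z})=(a'+b)v_1v_2,\qquad\p_v\,g_a(v,\p_{\bar\zeta})=b'v_2^2 .
\end{gather*}
Since $b'^2/b-b''=2b^2$, the formula for the Chern curvature gives
\begin{equation}\label{ruled}
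R^{g_a}(v)=-(a'+b)\alpha^2+\Big(\frac{(a'+b)^2}{a}-a''-3b'\Big)\alpha\beta+2b^2\beta^2 .
\end{equation}
Set $P=b\alpha^2+b\alpha\beta+b^2\beta^2$, which is positive for $v\ne0$.

First let $g=g_a$ with $a=4-3y-\frac12b>0$. Then $-(a'+b)\ge\frac32b$ and $-a''-3b'=\frac12b-3b^2$. As $\sqrt b\le\frac12$, we have $3b^2\alpha\beta\le\frac34(b\alpha^2+b^2\beta^2)$. So \eqref{ruled} yields $R^g(v)\ge\frac12P$.

Next let $a=\Lambda+y$ with $\Lambda\ge1$. This metric is K\"ahler, with local potential $\Lambda|z|^2+\log(1+e^t)$ on $M^\circ$. By \eqref{ruled},
\[
R^{g_{\Lambda+y}}(v)=-2b\alpha^2+\Big(\frac{4b^2}{\Lambda+y}-4b'\Big)\alpha\beta+2b^2\beta^2\le5P .
\]
Thus $h_\Lambda=\frac1{10}g_{\Lambda+y}$ satisfies $R^{h_\Lambda}(v)\le\frac12P\le R^g(v)$ on $M^\circ$. The inequalities $R^g(v)\ge0$ and $R^{h_\Lambda}(v)\le R^g(v)$ extend to $M$ by continuity, while $\tr_gh_\Lambda\ge\Lambda/40$.
\end{proof}

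\begin{proof}[Proof of {\rm (2)}]
A similar perturbation of the Bergman metric appears in \cite[Example 5.1]{CLN26}. In the standard affine chart put $Z=(1,z)$ and $V=(0,v)$. Then $|v|_g^2=|Z\wedge V|^2/|Z|^4$ and $R^g(v)=2|v|_g^4$. The form
\[
q(v,\bar v)=\frac{|Z_1V_2-Z_2V_1|^2}{|Z|^4}
\]
extends smoothly to $\C\PP^n$ and satisfies $0\le q\le g$. Let $h=g-\frac12q$. For vectors $v,u$ with constant coefficients and $U=(0,u)$,
\[
h(v,\bar u)=|Z|^{-4}\,H\big(Z\wedge V,\bar{Z\wedge U}\big),
\]
where $H$ is a constant Hermitian form on $\Lambda^2\C^{n+1}$. The derivative $\p_v$ annihilates both $Z\wedge V$ and $\bar{Z\wedge U}$. Hence $\nabla^h_vv=-2(\p_v\log|Z|^2)\,v$. Applying $-\nabla^h_{\bar v}$, we get $R^h(v,\bar v)v=2|v|_g^2\,v$, and so
\[
0<R^h(v)=2|v|_g^2|v|_h^2\le R^g(v)\qquad(v\ne0).
\]

Let $r$ be the $g$-distance from the origin of the chart. Its gradient is radial, and radial vectors lie in $\ker q$. Therefore $|dr|_h=|dr|_g=1$ on $\C^n\setminus\{0\}$. The $h$-distance from the origin to the hyperplane at infinity is thus at least $\max r=\diam(\C\PP^n,g)$. Since $h\le g$, the two diameters are equal.
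\end{proof}

\begin{proof}[Proof of {\rm (3)}]
Let $g_0$ be the round metric of $\C\PP^1$, and put $g=g_0\oplus g_0$ and $h=2g_0\oplus g_0$. For every $v$ and every $w\ne0$ tangent to the second factor, $R^h(w,\bar w,v,\bar v)=R^g(w,\bar w,v,\bar v)\ge0$.
\end{proof}

\end{document}
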